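# Exponent bounds for all functorial lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be a non-Archimedean local field and $\phi$ a Langlands parameter with values in a complex reductive group. We estimate the Artin and Swan exponents of $r\circ\phi$, for every irreducible representation $r$ of the group, with constants independent of $F$, $\phi$, $r$ and the group. The exponent per unit dimension obeys a triangle inequality on the constituents of tensor products. It has a best possible lower bound in terms of the adjoint representation. For connected groups it is determined, up to a twist and an absolute factor, by the adjoint slopes and the highest weight of $r$. We deduce bounds for global conductors.

**1.** Let $F$ be a non-Archimedean local field with Weil group $\mathcal W_F$. For a non-zero Frobenius-semisimple Weil-Deligne representation $\sigma$, with Artin exponent $\mathrm{Ar}(\sigma)$ and Swan exponent $\mathrm{Sw}(\sigma)$, put
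$$
\eta(\sigma)=\mathrm{Ar}(\sigma)/\dim\sigma,\qquad \varsigma(\sigma)=\mathrm{Sw}(\sigma)/\dim\sigma .
$$
Bushnell and Henniart [4] bound $\eta(\sigma\otimes\tau)$ from both sides, with constants that do not depend on the dimensions. Such estimates control the conductor in the analytic theory of Rankin-Selberg $L$-functions [3].

In Langlands' terms, they concern one representation of the dual group $\mathrm{GL}_m\times\mathrm{GL}_n$. Every representation $r$ of every $L$-group has its own $L$-function, and its conductor is needed for the same purposes (see, for instance, [16]). For a fixed group and a fixed $r$, one can compare the exponent with the depth of the parameter, but the comparison deteriorates as the rank grows. Here we give estimates that are uniform in all the data and hold in every residual characteristic.

**2.** Let $\mathcal G$ be a complex reductive algebraic group, not necessarily connected, with Lie algebra $\mathfrak g$. Any $L$-group $\widehat G\rtimes\mathrm{Gal}(E/F)$, with $E/F$ finite, is allowed. Representations of $\mathcal G$ are algebraic and finite-dimensional.

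A *parameter* $\phi$ in $\mathcal G$ consists of a smooth homomorphism $\phi_{\mathcal W}:\mathcal W_F\to\mathcal G$ with semisimple values, and a nilpotent $\mathfrak n\in\mathfrak g$ such that $\mathrm{Ad}\,\phi_{\mathcal W}(w)\,\mathfrak n=\|w\|\mathfrak n$. A representation $(r,V)$ of $\mathcal G$ then gives a Weil-Deligne representation $r\circ\phi$.

Let $\mathcal I_F$ be the inertia group and $\mathcal W_F^y$ the ramification groups in the upper numbering. Define a decreasing family of subgroups of $\mathcal G$ by
$$
H_x=\begin{cases}\phi_{\mathcal W}(\mathcal I_F)\exp(\mathbb C\mathfrak n), & 0<x\le1,\\ \phi_{\mathcal W}(\mathcal W_F^{x-1}), & x>1,\end{cases}
$$
and set
$$
e_x(r)=\operatorname{codim}V^{H_x}/\dim V .
$$

**3.** The first result says that $r\mapsto\eta(r\circ\phi)$ is a length function on the dual of $\mathcal G$.

**Theorem A.** *Let $r_0,r_1,\dots,r_k$ be irreducible representations of $\mathcal G$. If $r_0$ occurs in $r_1\otimes\dots\otimes r_k$, then*
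$$
\eta(r_0\circ\phi)\le\eta(r_1\circ\phi)+\dots+\eta(r_k\circ\phi),
$$
*for every parameter $\phi$ in $\mathcal G$.*

The irreducibility refers to $\mathcal G$, and nothing is assumed about the $r_i\circ\phi$. Applying the upper bound of [4] to the whole tensor product would lose a factor of the order of $\dim r_1\cdots\dim r_k/\dim r_0$. The theorem shows that ramification cannot concentrate in a small constituent.

Next, let $\mathfrak s\subset\mathfrak g$ be an irreducible $\mathcal G$-subspace, for example a $\mathcal G$-stable simple ideal. Write $\mathrm{Ad}_{\mathfrak s}$ for the representation on it.

**Theorem B.** *Let $r$ be an irreducible representation of $\mathcal G$ whose differential is non-zero on $\mathfrak s$. Then*
$$
\eta\big((r\circ\phi)\otimes\tau\big)\ge\tfrac12\,\eta(\mathrm{Ad}_{\mathfrak s}\circ\phi),
$$
*for every parameter $\phi$ and every non-zero Weil-Deligne representation $\tau$.*

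Equality occurs in both theorems (2.4).

The main result gives the order of magnitude of every exponent. Let $\mathcal G$ be connected. Let $\mathfrak g_1,\dots,\mathfrak g_s$ be the simple ideals of $\mathfrak g$, and $\mathrm{Ad}_j$ the representation on $\mathfrak g_j$. Normalize the invariant form on $\mathfrak g_j$ so that long roots have squared length $2$. Let $\rho_j$ be the half-sum of its positive roots and $h_j^\vee$ its dual Coxeter number. If $r$ is irreducible with highest weight $\lambda$, define its *levels* by
$$
\ell_j(r)=2(\lambda,\rho_j)/h_j^\vee .
$$
For $\mathrm{GL}_n$, the level of $\mathrm{Sym}^k$ is $k(n-1)/n$ and that of $\bigwedge^k$ is $k(n-k)/n$. Put
$$
M(r,\phi)=\int_0^\infty\min\Big\{1,\ \sum_j\ell_j(r)\,e_x(\mathrm{Ad}_j)\Big\}\,dx .
$$

**Theorem C.** *There is an absolute constant $c>0$ with the following property. Let $\mathcal G$ be connected, $r$ irreducible and $\phi$ a parameter in $\mathcal G$. There is a character $\chi$ of $\mathcal W_F$ such that*
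$$
\max\big\{c\,M(r,\phi),\ \tfrac12\eta(\tau)\big\}\ \le\ \eta\big((r\circ\phi)\otimes\chi\otimes\tau\big)\ \le\ 6\,M(r,\phi)+\eta(\tau),
$$
*for every non-zero Weil-Deligne representation $\tau$. In particular,*
$$
c\,M(r,\phi)\le\min_\chi\,\eta\big((r\circ\phi)\otimes\chi\big)\le6\,M(r,\phi).
$$

Suppose there is one simple ideal and $r$ has level $\ell\ge1$. Then $M(r,\phi)$ is the mean of the largest slopes of the adjoint representation, taken over a proportion $1/\ell$ of them (5.3). A single Newton polygon therefore governs all functorial lifts at once. For $\mathrm{GL}_n$, it is the polygon of the Rankin-Selberg square $\sigma\otimes\check\sigma$, with one trivial summand removed.

The proof gives $c=1/52500$. We make no claim that the constants of Theorem C are optimal, and we do not treat disconnected groups there.

**4.** There are global consequences. Let $\boldsymbol k$ be a global field. Consider representations of its absolute Galois group over $\mathbb C$, $\overline{\mathbb Q}_l$ or $\overline{\mathbb F}_l$, where $l\ne\operatorname{char}\boldsymbol k$. Write $\eta_v$ for the Artin exponent at a finite place $v$, divided by the dimension. In the last two cases we require $v\nmid l$.

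**Corollary A.** *Let $\sigma_0,\sigma_1,\sigma_2$ be irreducible Galois representations, with $\sigma_0$ a quotient of $\sigma_1\otimes\sigma_2$. For every such place $v$,*
$$
\eta_v(\sigma_0)\le\eta_v(\sigma_1)+\eta_v(\sigma_2).
$$

Thus the root conductor $N(\sigma)^{1/\dim\sigma}$ is submultiplicative on the constituents of tensor products of irreducible Artin representations. When $\boldsymbol k$ is a function field, Lafforgue's correspondence [12] gives the same statement for each cuspidal constituent of the Rankin-Selberg product of two cuspidal automorphic representations.

Now let $\phi=(\phi_v)$ be a family of parameters in $\mathcal G$, one for each place of $\boldsymbol k$, almost all unramified. It might be the family attached to an automorphic representation of $\mathrm{GL}_n$, or of any group for which the local correspondence is available. We define $\eta$ at infinite places in 2.5. Writing $q_v$ for the size of the residue field, define the *analytic root conductor* $Q(r,\phi)$ by
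$$
\log Q(r,\phi)=\sum_{v\nmid\infty}\eta(r\circ\phi_v)\log q_v+\sum_{v\mid\infty}\eta(r\circ\phi_v).
$$

**Corollary B.** *Under the hypotheses of Theorems A and B respectively,*
$$
Q(r_0,\phi)\le Q(r_1,\phi)\cdots Q(r_k,\phi),\qquad Q(r,\phi)\ge Q(\mathrm{Ad}_{\mathfrak s},\phi)^{1/2}.
$$

The second inequality is a uniform limit to the dropping of conductors of Langlands $L$-functions.

**Corollary C.** *Let $\boldsymbol k=\mathbb Q$, let $\mathcal G$ be connected and let $r$ be irreducible. Let $N$ be the least arithmetic conductor of a twist of $r\circ\phi$ by a Dirichlet character. Then*
$$
c\sum_pM(r,\phi_p)\log p\ \le\ \frac{\log N}{\dim r}\ \le\ 6\sum_pM(r,\phi_p)\log p .
$$

No global functoriality is needed in Corollaries B and C.

**5.** Theorems A, B and C remain true with $\varsigma$ in place of $\eta$, provided the integral defining $M(r,\phi)$ is taken over $x>1$. We prove the basic inequalities separately for each $x$, so the two versions are established together.

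**6.** Apart from [4], the closest work on conductors known to us concerns particular representations or particular groups. Henniart and Oi [8] treat symmetric and exterior squares, and Jones and Roberts [10] compare root conductors of characters of a fixed finite group.

Theorem A rests on a known principle of invariant theory: an invariant tensor among irreducible representations is semistable [11], and semistability restricts the subspaces on which the tensor can vanish (compare the treatment of slice rank in [2]). What we add is its application to ramification. Theorem C rests on two-sided character estimates for compact Lie groups, uniform in the rank and the highest weight. There is a large literature of upper bounds for eigenspaces [7], [14] and for character values [6], [13], [19], and we borrow the word "level" from [6]. We use coherent states as in [17], and hypercontractivity on compact groups in the spirit of [5].

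Section 1 expresses exponents as integrals. Theorems A and B and their corollaries are proved in section 2. Sections 3 and 4 bound the exponent of $(r\otimes\check r)\circ\phi$ from above and from below. Section 5 combines these bounds with [4] to give Theorem C.

## 1. Exponents as integrals

We keep the notation of the introduction, and fix a parameter $\phi$ in $\mathcal G$.

**1.1.** The Swan exponent of $r\circ\phi$ is the integral over $y>0$ of the codimension of the space of $\mathcal W_F^y$-fixed points ([15], VI §2). The Artin exponent exceeds it by the codimension of $V^{\mathcal I_F}\cap\operatorname{Ker}\mathfrak n$ ([18], 4.1.6). Hence
$$
\eta(r\circ\phi)=\int_0^\infty e_x(r)\,dx,\qquad\varsigma(r\circ\phi)=\int_1^\infty e_x(r)\,dx. \tag{1.1.1}
$$
Both exponents are unchanged by contragredience and by unramified twists.

**1.2.** The group $H_x$ need not be relatively compact, but its fixed points can still be counted on a compact group.

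**Lemma.** *Let $x>0$. There exist a compact group $J$, a continuous homomorphism $J\to\mathcal G$ and a probability measure $\nu$ on $J$ such that, for every representation $(r,V)$ of $\mathcal G$,*

1. *$\dim V^{H_x}=\int_J\operatorname{tr}r(g)\,d\nu(g)$, and*
2. *$\dim V-\operatorname{Re}\operatorname{tr}r(g)\le4\operatorname{codim}V^{H_x}$ for all $g\in J$.*

*Proof.* For any compact $J$, the left side of (2) is at most $2\operatorname{codim}V^J$. If $x>1$, we may therefore take the finite group $J=H_x$ with its Haar measure.

Let $x\le1$ and set $\Gamma=\phi_{\mathcal W}(\mathcal I_F)$. This group is finite, so its centralizer in $\mathcal G$ is reductive. The Lie algebra of the centralizer contains $\mathfrak n$. The Jacobson-Morozov theorem gives a homomorphism $\mathrm{SL}_2\to\mathcal G$, commuting with $\Gamma$, that carries the standard nilpotent element to $\mathfrak n$. Put $J=\Gamma\times\{\operatorname{diag}(e^{it},e^{-it})\}$, and let $\nu$ be $(1+\cos t)$ times Haar measure.

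Let $V_i^\Gamma$ be the subspace of weight $i$ in $V^\Gamma$. The integral in (1) equals $\dim V_0^\Gamma+\dim V_1^\Gamma$. This is the number of irreducible $\mathrm{SL}_2$-components of $V^\Gamma$, which is $\dim V^{H_x}$. Further, $\dim V_1^\Gamma$ is at most the rank of $\mathfrak n$ on $V^\Gamma$, so
$$
\operatorname{codim}V^J=\operatorname{codim}V^{H_x}+\dim V_1^\Gamma\le2\operatorname{codim}V^{H_x}.
$$
This gives (2). $\square$

**1.3.** We need two results from [4], and only in section 5. A Weil-Deligne representation $\sigma$ is *$\eta$-minimal* if no twist by a character has smaller Artin exponent.

**Fact** ([4], Theorems A, B, AS, BS). *Let $\sigma,\tau$ be non-zero Weil-Deligne representations.*

1. *If $\sigma$ is $\eta$-minimal, then $\eta(\sigma\otimes\tau)\ge\frac12\max\{\eta(\sigma),\eta(\tau)\}$.*
2. *In all cases, $\eta(\sigma\otimes\tau)\ge\frac12\big(\eta(\sigma\otimes\check\sigma)+\eta(\tau\otimes\check\tau)\big)$.*

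*Both assertions hold with $\varsigma$ in place of $\eta$, minimality then referring to the Swan exponent.*

## 2. The triangle inequality

This section contains the proofs of Theorems A and B.

**2.1.** We start with a statement in linear algebra. Let $\Omega$ be an algebraically closed field.

**Proposition.** *Let $V_0,\dots,V_k$ be finite-dimensional irreducible representations of a group $\Gamma$ over $\Omega$. Let $T:V_1\otimes\dots\otimes V_k\to V_0$ be a non-zero $\Gamma$-map. If subspaces $U_i\subset V_i$ satisfy $T(U_1\otimes\dots\otimes U_k)\subset U_0$, then*
$$
\frac{\operatorname{codim}U_0}{\dim V_0}\le\sum_{i=1}^k\frac{\operatorname{codim}U_i}{\dim V_i}.
$$
*In particular, this holds with $U_i=V_i^H$, for any subgroup $H$ of $\Gamma$.*

*Proof.* We use Kempf's theorem ([11], Theorem 3.4 and Corollary 3.5). Let $S$ be a connected semisimple group, and let $t\ne0$ be a vector in a rational representation of $S$, with $0$ in the closure of its orbit. Kempf attaches to $t$ a proper parabolic subgroup $P(t)$ of $S$. It depends only on the line $\Omega t$, and $P(st)=sP(t)s^{-1}$. Since parabolic subgroups are self-normalizing, $P(t)$ contains the stabilizer of $\Omega t$.

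Take $S=\prod_{i=0}^k\mathrm{SL}(V_i)$ and $t=T$. Put $u_i=\operatorname{codim}U_i/\dim V_i$, and suppose that
$$
w=u_0-(u_1+\dots+u_k)>0 .
$$
Give $U_i$ the weight $u_i$, and give a chosen complement the weight $u_i-1$. The weights on $V_i$ sum to zero. After clearing denominators, they define a one-parameter subgroup of $S$.

Decompose $T$ accordingly. The weight of a component is the weight of its output minus the sum of the weights of its inputs. If all inputs lie in the $U_i$, the output lies in $U_0$ and the weight is $w$. If some input lies in a complement, the weight is at least
$$
(u_0-1)-(u_1+\dots+u_k-1)=w .
$$
All weights of $T$ are therefore positive, and $0$ lies in the closure of its orbit.

An element of $\Gamma$ acts on each $V_i$ as a scalar times an element of $\mathrm{SL}(V_i)$. The resulting element of $S$ stabilizes $\Omega T$, so it lies in $P(T)$. But $P(T)$ preserves a proper non-zero subspace of some $V_i$. This contradicts irreducibility. $\square$

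**2.2.** Apply the proposition with $\Gamma=\mathcal G$ and $H=H_x$. Under the hypothesis of Theorem A, we get
$$
e_x(r_0)\le e_x(r_1)+\dots+e_x(r_k),\qquad x>0 .
$$
Theorem A and its Swan version follow from (1.1.1). $\square$

For Corollary A, take for $\Gamma$ the global Galois group. Take for $H$ the inertia group at $v$, and then each of its higher ramification groups. The description of the Artin exponent by fixed points of these groups is valid for all three fields of coefficients, so the same integration applies. $\square$

**2.3.** We deduce Theorem B. If $\tau$ has dimension $n$, the pair $(\phi,\tau)$ is a parameter in $\mathcal G\times\mathrm{GL}_n$. The representation $R$ of this group on $V\otimes\mathbb C^n$ is irreducible. The map
$$
\mathfrak s\longrightarrow\operatorname{End}(V\otimes\mathbb C^n),\qquad X\longmapsto dr(X)\otimes1,
$$
is equivariant and non-zero, so $\mathrm{Ad}_{\mathfrak s}$ occurs in $R\otimes\check R$. Theorem A gives
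$$
\eta(\mathrm{Ad}_{\mathfrak s}\circ\phi)\le2\,\eta\big((r\circ\phi)\otimes\tau\big).\qquad\square
$$

**2.4.** The following examples show that the constants cannot be improved.

*Example 1.* Let $\mathcal G=\mathrm{GL}_n$ and $\phi=\chi\oplus1^{\,n-1}$, where $\mathrm{Ar}(\chi)=a>0$. Then $\eta(\bigwedge^k\circ\,\phi)=ka/n$. Theorem A is an equality for $\bigwedge^{i+j}\subset\bigwedge^i\otimes\bigwedge^j$.

*Example 2.* Take $\chi$ quadratic and $n\ge5$, and view the same $\phi$ as a parameter in $\mathrm O_n$. The adjoint representation is $\bigwedge^2$, so Theorem B is an equality for the standard representation, with $\tau=1$.

*Example 3.* The constant $\frac12$ is also best possible among connected groups. In $\mathrm{SL}_n$, take $\phi_{\mathcal W}$ unramified and $\mathfrak n$ of rank one. The standard representation has $\eta=1/n$, and the adjoint has $\eta=2/(n+1)$.

**2.5.** In this paragraph only, $F$ is $\mathbb R$ or $\mathbb C$. A parameter is a continuous homomorphism $\mathcal W_F\to\mathcal G$ with semisimple values. If the restriction of $\sigma$ to $\mathbb C^\times$ is the sum of the characters $z^{a_i}\bar z^{\,b_i}$, $1\le i\le d$, put
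$$
\eta(\sigma)=\frac{[F:\mathbb R]}d\sum_{i=1}^d\log\big(1+|a_i|+|b_i|\big).
$$
For tempered $\sigma$, the number $\exp\eta(\sigma)$ is within an absolute factor of the $d$-th root of the analytic conductor of [9].

**Proposition.** *Theorems A and B hold for Archimedean $F$.*

*Proof.* By 2.3, it is enough to prove Theorem A. The Zariski closure of $\phi(\mathbb C^\times)$ is a torus $\mathcal S$. A character $\mu$ of $\mathcal S$ gives a character $z^{a(\mu)}\bar z^{\,b(\mu)}$ of $\mathbb C^\times$, and the function
$$
L(\mu)=[F:\mathbb R]\log\big(1+|a(\mu)|+|b(\mu)|\big)
$$
is subadditive. The number $\eta(r\circ\phi)$ is the mean of $L$ over the weights of $r$, counted with multiplicity.

Choose a maximal compact subgroup $K$ of $\mathcal G$ containing that of $\mathcal S$. Give the space $V_i$ of $r_i$ a $K$-invariant inner product, and put $d_i=\dim V_i$. By Schur's lemma, a non-zero equivariant map $T:V_1\otimes\dots\otimes V_k\to V_0$ can be scaled so that $TT^*=1$. If $A\in\operatorname{End}V_i$ acts on the $i$-th factor, then
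$$
\operatorname{tr}(TAT^*)/d_0=\operatorname{tr}(A)/d_i. \tag{2.5.1}
$$
Indeed, both sides are unchanged when $A$ is replaced by the average of its $K$-conjugates, and that average is a scalar.

Let $P_\mu$ denote orthogonal projection onto the space of weight $\mu$. The numbers
$$
\operatorname{tr}\big(T(P_{\mu_1}\otimes\dots\otimes P_{\mu_k})T^*\big)/d_0
$$
form a probability distribution on tuples $(\mu_1,\dots,\mu_k)$. By (2.5.1), $\mu_i$ is distributed as a weight of $r_i$. Since $T$ respects weights and $TT^*=1$, the sum $\mu_1+\dots+\mu_k$ is distributed as a weight of $r_0$. It remains to average the inequality $L(\sum\mu_i)\le\sum L(\mu_i)$. $\square$

Corollary B follows on summing over all places.

## 3. Upper bound in terms of the level

From now on, $F$ is non-Archimedean and $\mathcal G$ is connected.

**3.1.** The substance of Theorem C is the following estimate.

**Theorem.** *Let $r$ be irreducible, let $x>0$, and put $E=\sum_j\ell_j(r)\,e_x(\mathrm{Ad}_j)$. Then*
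$$
\frac E{6+26244\,E}\ \le\ e_x(r\otimes\check r)\ \le\ 3E .
$$

The proof occupies this section and the next.

The representations $r\otimes\check r$ and $\mathrm{Ad}_j$ factor through the adjoint group of $\mathcal G$. We may therefore assume that $\phi$ takes values in the adjoint group, and regard $r$ as the representation $V_\lambda$ of its simply connected cover $\widetilde{\mathcal G}$. Fix $x$, take $J$ and $\nu$ from 1.2 Lemma, and choose a maximal compact subgroup of the adjoint group containing the image of $J$. Its inverse image in $\widetilde{\mathcal G}$ is a product $K=\prod_jK_j$ of compact simple groups, with Lie algebras $\mathfrak k_j$.

The form $(\ ,\ )$ is positive definite on $i\mathfrak k_j$. After choosing a maximal torus of $K$, we use the form to regard weights as elements of $\bigoplus_ji\mathfrak k_j$. For $g\in K$ and a dominant weight $\mu$, put
$$
\delta_j(g)=1-\frac{\operatorname{tr}\mathrm{Ad}_j(g)}{\dim\mathfrak g_j},\qquad f_\mu(g)=1-\frac{|\operatorname{tr}(g\mid V_\mu)|^2}{(\dim V_\mu)^2}.
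$$
These functions factor through the adjoint group, so they are defined on $J$. Write $\varepsilon_j=e_x(\mathrm{Ad}_j)$. By 1.2 Lemma,
$$
\int_Jf_\mu\,d\nu=e_x(\operatorname{End}V_\mu),\qquad\int_J\delta_j\,d\nu=\varepsilon_j,\qquad0\le\delta_j\le4\varepsilon_j\ \text{ on }J. \tag{3.1.1}
$$

Write $\lambda=\sum_\omega a_\omega\omega$, where $\omega$ ranges over the fundamental weights. Each $\omega$ belongs to one ideal $\mathfrak g_{j(\omega)}$, and has a level $\ell(\omega)$ there. Since levels are linear in the highest weight,
$$
E=\sum_\omega a_\omega\,\ell(\omega)\,\varepsilon_{j(\omega)}. \tag{3.1.2}
$$
When a single $\omega$ is under discussion, we omit the index $j(\omega)$.

**3.2.** We first treat a fundamental weight.

**Lemma.** *If $\omega$ is fundamental, then $f_\omega(g)\le3\,\ell(\omega)\,\delta(g)$ for all $g\in K$.*

*Proof.* Let $(X_a)$ be an orthonormal basis of $i\mathfrak k$. The Casimir element $\sum_aX_a^2$ acts on $V_\mu$ by $C(\mu)=(\mu,\mu+2\rho)$. Put $d=\dim V_\omega$. On $V_\omega$, the $X_a$ are Hermitian and
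$$
\operatorname{tr}(XY)=d\,C(\omega)\,(X,Y)/\dim\mathfrak k .
$$
Let $U$ be the unitary operator given by $g$. In the Hilbert-Schmidt norm,
$$
\sum_a\big\|[X_a,U]\big\|^2=\frac{d\,C(\omega)}{\dim\mathfrak k}\sum_a\big|X_a-\mathrm{Ad}(g)X_a\big|^2=2d\,C(\omega)\,\delta(g). \tag{3.2.1}
$$
The left side is $\langle\Delta U,U\rangle$, where $\Delta$ is the Casimir operator on $\operatorname{End}V_\omega$. The kernel of $\Delta$ consists of the scalars. Its other eigenvalues are numbers $C(\mu)$, with $\mu$ a non-zero dominant element of the root lattice.

Every such $\mu$ dominates the highest short root $\theta_s$ (all roots count as short in the simply laced case). If $h$ is the Coxeter number, we get
$$
C(\mu)\ge C(\theta_s)=h\,|\theta_s|^2\ge h^\vee .
$$
For the last step, note that $h\ge h^\vee$ and $|\theta_s|^2\ge1$, except in type $G_2$, where both sides equal $4$.

The component of $U$ orthogonal to the scalars has squared norm $d\,f_\omega(g)$. So (3.2.1) gives
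$$
h^\vee f_\omega(g)\le2\,C(\omega)\,\delta(g).
$$
Fundamental weights have non-negative inner products, whence $|\omega|^2\le(\omega,\rho)$. Thus $C(\omega)\le3(\omega,\rho)=\frac32h^\vee\ell(\omega)$, and the lemma follows. $\square$

**3.3.** Integrating the lemma against $\nu$, we obtain
$$
e_x(\operatorname{End}V_\omega)\le3\,\ell(\omega)\,\varepsilon_{j(\omega)} .
$$
Each $\operatorname{End}V_\mu=V_\mu\otimes\check V_\mu$ is irreducible under $\widetilde{\mathcal G}\times\widetilde{\mathcal G}$. For this group, $\operatorname{End}V_\lambda$ is a quotient of $\bigotimes_\omega(\operatorname{End}V_\omega)^{\otimes a_\omega}$. Apply 2.1 Proposition, taking for $H$ the inverse image of $H_x$, embedded diagonally. With (3.1.2), this gives
$$
e_x(\operatorname{End}V_\lambda)\le\sum_\omega a_\omega\,e_x(\operatorname{End}V_\omega)\le3E .
$$
This is the upper bound in 3.1 Theorem.

## 4. Lower bound in terms of the level

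We continue with the notation of 3.1. The normalized character is an average of matrix coefficients of a highest weight vector, and those coefficients are multiplicative in $\lambda$. We estimate them first and then control the average.

**4.1.** Let $\omega$ be fundamental and let $v_\omega\in V_\omega$ be a unit vector of highest weight. Let $\theta$ be the highest root of the corresponding simple ideal. Put
$$
m_\omega=(\omega,\theta),\qquad D_\omega(k)=\tfrac12\,\big|\mathrm{Ad}(k)\omega-\omega\big|^2,\quad k\in K .
$$

**Lemma 1.** *For all $k\in K$,*
$$
|\langle kv_\omega,v_\omega\rangle|^2\le\big(1+D_\omega(k)/m_\omega\big)^{-1}.
$$

*Proof.* Write $v=v_\omega$, $D=D_\omega(k)$ and $m=m_\omega$. We may assume $D>0$. For each positive root $\alpha$, choose a root vector $e_\alpha$ with $(e_\alpha,e_\alpha^*)=1$, so that $[e_\alpha,e_\alpha^*]=\alpha$. Expand $\xi=\mathrm{Ad}(k)\omega$ as
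$$
\xi=\xi_0+\sum_{\alpha>0}\big(\xi_\alpha e_\alpha+\bar\xi_\alpha e_\alpha^*\big),
$$
with $\xi_0$ in the Cartan subalgebra. Since $|\xi|=|\omega|$, we have $D=|\omega|^2-(\omega,\xi_0)$. We also have
$$
2D=|\xi_0-\omega|^2+2\sum_{\alpha>0}|\xi_\alpha|^2,
$$
so $\sum_{\alpha>0}|\xi_\alpha|^2\le D$.

Consider the Hermitian operator $Y=|\omega|^2-\xi$ on $V_\omega$. It satisfies
$$
Yv=Dv-\sum_{\alpha>0}\bar\xi_\alpha\,e_\alpha^*v .
$$
The terms are mutually orthogonal, and $\|e_\alpha^*v\|^2=(\omega,\alpha)\le m$. Therefore
$$
\langle Yv,v\rangle=D,\qquad\|Yv\|^2\le D^2+mD .
$$
On the other hand, $Y$ annihilates $kv$, so $Yv$ is orthogonal to $kv$. Only the component of $v$ orthogonal to $kv$ contributes to $\langle Yv,v\rangle$. By the Cauchy-Schwarz inequality,
$$
D^2\le(D^2+mD)\big(1-|\langle kv,v\rangle|^2\big),
$$
which is the assertion. $\square$

**Lemma 2.** *We have $|\omega|^2/m_\omega\ge\ell(\omega)/6$.*

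*Proof.* Let $\beta$ be the simple root corresponding to $\omega$. For a positive root $\alpha$, the number $(\omega,\alpha)$ is $(\omega,\beta)$ times the coefficient of $\beta$ in $\alpha$. That coefficient is at most $6$. So $(\omega,\alpha)$ is either zero or at least $m_\omega/6$. The Killing form is $2h^\vee(\ ,\ )$, whence
$$
h^\vee|\omega|^2=\sum_{\alpha>0}(\omega,\alpha)^2\ge\tfrac16\,m_\omega\,(\omega,2\rho)=\tfrac16\,m_\omega\,h^\vee\ell(\omega).\qquad\square
$$

**4.2.** Define a function on $K$ by
$$
Z=\sum_\omega a_\omega D_\omega/m_\omega .
$$
Let $dk$ be the Haar probability measure on $K$.

**Proposition.** *For all $g\in K$,*
$$
f_\lambda(g)\ge\int_K\frac{Z(k^{-1}gk)}{1+Z(k^{-1}gk)}\,dk .
$$

*Proof.* Realize $V_\lambda$ as the subrepresentation of $\bigotimes_\omega V_\omega^{\otimes a_\omega}$ generated by $v=\bigotimes_\omega v_\omega^{\otimes a_\omega}$. By 4.1 Lemma 1,
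$$
|\langle kv,v\rangle|^2\le\prod_\omega\big(1+D_\omega(k)/m_\omega\big)^{-a_\omega}\le\big(1+Z(k)\big)^{-1}.
$$
Schur's lemma gives
$$
\frac{\operatorname{tr}(g\mid V_\lambda)}{\dim V_\lambda}=\int_K\langle k^{-1}gk\,v,v\rangle\,dk .
$$
By the Cauchy-Schwarz inequality, $1-f_\lambda(g)\le\int_K(1+Z(k^{-1}gk))^{-1}dk$, as required. $\square$

**4.3.** We must exclude the possibility that $Z(k^{-1}gk)$ is large only for a small set of $k$. It is here that uniformity in the rank needs an argument.

We use the hypercontractivity theorem of Gross and Bakry-Émery ([1], Theorem 5.2.3 and Proposition 5.7.1). Take a compact connected Riemannian manifold with Ricci curvature at least $\kappa>0$, and normalize its volume to be $1$. The heat semigroup $P_t$ then satisfies $\|P_tf\|_4\le\|f\|_2$ whenever $e^{2\kappa t}\ge3$.

**Lemma.** *A real matrix coefficient $f$ of the adjoint representation of $K_j$ satisfies $\|f\|_4\le9\|f\|_2$.*

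*Proof.* Give $K_j$ the bi-invariant metric defined by $-(\ ,\ )$. Its Ricci tensor is $-\frac14$ times the Killing form, so we may take $\kappa=h_j^\vee/2$. The Casimir eigenvalue of the adjoint representation is $2h_j^\vee=4\kappa$, so $P_tf=e^{-4\kappa t}f$. When $e^{2\kappa t}=3$, this equals $f/9$. $\square$

Put
$$
z(g)=\sum_\omega a_\omega\,\frac{|\omega|^2}{m_\omega}\,\delta_{j(\omega)}(g).
$$

**Proposition.** *For all $g\in K$,*
$$
\int_KZ(k^{-1}gk)\,dk=z(g),\qquad\int_KZ(k^{-1}gk)^2\,dk\le9^4\,z(g)^2 .
$$

*Proof.* Let $j=j(\omega)$, and let $B$ be the operator $\mathrm{Ad}(g)-1$ on $i\mathfrak k_j$. Then
$$
D_\omega(k^{-1}gk)=\tfrac12\,|B\,\mathrm{Ad}(k)\omega|^2. \tag{4.3.1}
$$
The adjoint representation of $K_j$ is irreducible, so the mean of (4.3.1) over $k$ is
$$
\frac{|\omega|^2\operatorname{tr}(B^*B)}{2\dim\mathfrak g_j}=|\omega|^2\delta_j(g).
$$
This proves the first formula.

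By (4.3.1), the function $k\mapsto Z(k^{-1}gk)$ is a finite sum $\sum_bf_b^2$, in which each $f_b$ is a real matrix coefficient of some $\mathrm{Ad}_j$. The lemma gives
$$
\Big\|\sum_bf_b^2\Big\|_2\le\sum_b\|f_b\|_4^2\le81\sum_b\|f_b\|_2^2=81\,z(g).\qquad\square
$$

**4.4.** We finish the proof of 3.1 Theorem. We may assume $E>0$. Regard $Z=Z(k^{-1}gk)$ as a function on $J\times K$, with the measure $d\nu(g)\,dk$. By 4.3 Proposition and (3.1.1), its mean is
$$
\bar z=\sum_\omega a_\omega\,\frac{|\omega|^2}{m_\omega}\,\varepsilon_{j(\omega)} .
$$
By 4.1 Lemma 2 and (3.1.2), we have $\bar z\ge E/6$. The last assertion of (3.1.1) gives $z(g)\le4\bar z$ on $J$, so
$$
\iint Z^2\le9^4\int_Jz(g)^2\,d\nu(g)\le4\cdot9^4\,\bar z^2=26244\,\bar z^2 .
$$
Now apply the Cauchy-Schwarz inequality, followed by 4.2 Proposition and (3.1.1):
$$
\bar z^2\le\iint\frac Z{1+Z}\ \cdot\iint Z(1+Z)\le e_x(r\otimes\check r)\,\big(\bar z+26244\,\bar z^2\big).
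$$
Consequently
$$
e_x(r\otimes\check r)\ge\frac{\bar z}{1+26244\,\bar z}\ge\frac E{6+26244\,E}.
$$
This completes the proof of 3.1 Theorem. $\square$

## 5. Twists

We deduce Theorem C and its corollary.

**5.1.** Put $\sigma=r\circ\phi$ and $M=M(r,\phi)$. Since $e_x\le1$, 3.1 Theorem implies
$$
\min\{1,E\}/26250\le e_x(r\otimes\check r)\le3\min\{1,E\}.
$$
Integrating over $x$, we get
$$
M/26250\le\eta(\sigma\otimes\check\sigma)\le3M. \tag{5.1.1}
$$

Choose $\chi$ so that $\sigma'=\sigma\otimes\chi$ is $\eta$-minimal. Part (1) of 1.3 Fact, applied to the pair $(\sigma',\check\sigma')$, gives
$$
\eta(\sigma')\le2\,\eta(\sigma\otimes\check\sigma)\le6M .
$$
Theorem A, for a product of two general linear groups, then yields
$$
\eta(\sigma'\otimes\tau)\le\eta(\sigma')+\eta(\tau)\le6M+\eta(\tau).
$$
In the other direction, part (1) of 1.3 Fact gives $\eta(\sigma'\otimes\tau)\ge\frac12\eta(\tau)$. Part (2) and (5.1.1) give
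$$
\eta(\sigma'\otimes\tau)\ge\tfrac12\,\eta(\sigma\otimes\check\sigma)\ge M/52500 .
$$
The last assertion of Theorem C follows on letting $\tau$ range over the characters. For the Swan exponent, integrate over $x>1$ and use the Swan version of 1.3 Fact. $\square$

**5.2.** We prove Corollary C. The lower bound of Theorem C holds for every twist at every prime, and we sum it over $p$.

For the upper bound, choose a minimizing character $\chi_p$ for each prime $p$, taking it trivial when $\phi_p$ is unramified. There is a Dirichlet character that agrees with $\chi_p$ on inertia, for every $p$. Unramified twists do not affect the exponent, so this character attains all the local minima at once. $\square$

**5.3.** We end by making $M(r,\phi)$ explicit when $\mathfrak g$ has a single simple ideal, of dimension $d$. The function $d\,e_x(\mathrm{Ad}_1)$ is non-increasing, integer-valued and eventually zero. So there are numbers $s_1\ge\dots\ge s_d\ge0$, the *adjoint slopes* for the Artin exponent, such that
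$$
d\,e_x(\mathrm{Ad}_1)=\#\{i:s_i>x\}
$$
for all but finitely many $x$. Put $s(t)=s_{\lceil dt\rceil}$ for $0<t\le1$, and $s(t)=0$ for $t>1$. If $r$ has level $\ell>0$, exchanging the order of integration gives
$$
M(r,\phi)=\ell\int_0^{1/\ell}s(t)\,dt .
$$

*Example 1.* Let $\sigma$ have dimension $n$, and let $1\le k\le n/2$. Both $\mathrm{Sym}^k$ and $\bigwedge^k$ have level between $k/2$ and $k$. For their minimal twists, the values of $\eta$ are therefore within an absolute factor of each other. Each is comparable with the mean of the largest $\lceil(n^2-1)/k\rceil$ slopes of $\sigma\otimes\check\sigma$.

*Example 2.* The spin representation of $\mathrm{GSpin}_{2n+1}$ has level $n^2/(4n-2)$. If $e_x(\mathrm{Ad}_1)\ne0$, the centralizer of $H_x$ in the adjoint group is a proper subgroup. A maximal torus acts faithfully on the quotient by this subgroup, so the quotient has dimension at least $n$. Thus $e_x(\mathrm{Ad}_1)\ge1/(2n+1)$, and
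$$
s_1/8\le M(\mathrm{spin},\phi)\le s_1 .
$$
Up to a twist and an absolute factor, the normalized spin exponent is the largest adjoint slope. For the standard representation, whose level is $1$, it is the mean of the adjoint slopes.
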